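\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\gg}{\mathsf{g}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\U}{\on{U}}
\newcommand{\cox}{h^\vee}
\newcommand{\hh}{\tfrac12}

\begin{document}
\title[The Verlinde formulas for nonsimply connected groups]{A short proof of the Verlinde formulas for nonsimply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
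In 2017, Meinrenken established the symplectic form of the Fuchs--Schweigert formulas for all compact simple groups and all surfaces with at most one boundary circle. We give a short proof of his theorem, at every admissible level and for every prequantization. In the fixed point formula, the phase of each contribution is obtained from the symplectic area of a quadrilateral, and the remaining factors from one $2\times2$ determinant. No case-by-case verification is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $G'=G/Z$ be the quotient of a compact, simple, simply connected Lie group by a central subgroup, and let $\Sigma_\gg^1$ be a compact oriented surface of genus $\gg$ with one boundary circle. The product of commutators lifts to a map $\Phi\colon (G')^{2\gg}\to G$. A level $k$ weight $\mu\in P_k$ determines the conjugacy class $\mathcal C_\mu\subset G$ of $\exp(\mu/k)$, and
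\[ M_{G'}(\Sigma_\gg^1,\mu)=\Phi^{-1}(\mathcal C_\mu)/G \]
is a moduli space of flat $G'$-bundles with prescribed boundary holonomy. The classes $\{c\}$ with $c\in Z$ give the components of the moduli space for the closed surface.

Suppose that $k$ times the basic inner product is integer-valued on the integral lattice of $G'$. Then each $\phi=(\phi_1,\ldots,\phi_{2\gg})\in\Hom(Z^{2\gg},\U(1))$ labels a prequantization, and the corresponding spin-c index is
\begin{multline}\label{eq:main}
\Qu\big(M_{G'}(\Sigma_\gg^1,\mu)\big)\\
=\frac{1}{\#Z^{2\gg}}\sum_{c_1,\ldots,c_{2\gg}\in Z}\ \prod_{i=1}^{2\gg}\phi_i(c_i)\prod_{j=1}^{\gg}\delta(c_{2j-1},c_{2j})
\sum_{\substack{\lambda\in P_k\\ c_i\bullet_k\lambda=\lambda}}S_{\lambda,0}^{1-2\gg}\,S_{\lambda,*\mu}.
\end{multline}
The $S$-matrix, the action $\bullet_k$, and the phase factors $\delta$, which involve a Coxeter element, are defined in Section \ref{sec:lie}.

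For trivial $Z$ this is the Verlinde formula. Formulas of this shape for general $Z$ were conjectured by Fuchs and Schweigert \cite{FS}, after work of Pantev \cite{Pa} on $\on{SO}(3)$ and of Beauville \cite{Be} on $\on{PU}(n)$ with $n$ prime. Alekseev, Meinrenken and Woodward \cite{AMW2} treated all groups at a restricted set of levels. Krepski \cite{Kr} determined the admissible levels, and Krepski and Meinrenken \cite{KM} settled the case of $\on{SO}(3)$ for any number of boundary circles. Formula \eqref{eq:main} is Theorem 5.1 of Meinrenken's paper \cite{Me}, which contains the only proof in this generality that we know of.

We start from the same general theory as \cite{Me}, namely the quantization of group-valued moment maps and its fixed point formula \cite{AMW1,Me12}. The problem is then to evaluate the contributions of the fixed point components in $G'\times G'$. This is simplified here in four ways.
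\begin{enumerate}
\item \emph{The phase is a holonomy.} We label a prequantization by its holonomies along $G'\times\{e\}$ and $\{e\}\times G'$. The phase then follows from Stokes' theorem for a quadrilateral (Lemma \ref{lem:phase}). This replaces the classification of Weyl group equivariant prequantum bundles in \cite[Section 4.4]{Me}.
\item \emph{The sign is a signature.} The determinant that gives the volume of a component also identifies the tangent representation (Lemma \ref{lem:linear}). This replaces the splitting and homotopy of symplectic forms in \cite[Section 4.5]{Me}.
\item \emph{Kostant's theory of principal and cyclic elements is not needed.} In place of \cite[Section 2.3]{Me} we use only that a lift of the Coxeter element is regular, which takes a few lines to prove (Lemma \ref{lem:cox}).
\item \emph{The integrality statements have direct proofs.} One congruence shows that $\delta$ is well defined (Lemma \ref{lem:delta}), and Hopf's theorem on $H_2$ gives prequantizability (Proposition \ref{prop:preq}). These replace the case analysis of \cite[Section 4.1 and Appendix B]{Me} and the commutator maps of \cite[Appendix A]{Me}.
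\end{enumerate}

Several ingredients come from earlier work, and are proved again below. The description of the fixed point components and the determinant identity in Lemma \ref{lem:linear} appear in \cite{AMW2}. Lemma \ref{lem:cox} and its proof are classical, see \cite{Ko} and \cite[Ch.~VI, \S1]{Bo}. The idea of evaluating the phase at a fixed point of a Coxeter transformation, after moving the regular element inside the alcove, is Meinrenken's \cite{Me}. Indeed, the torus $\gamma T\gamma^{-1}$ implicit in Section \ref{subsec:contrib} is the torus in apposition used there. Area computations related to Lemma \ref{lem:phase} are familiar from the Chern--Simons theory of torus bundles \cite{Je}.

\section{Preliminaries from Lie theory}\label{sec:lie}

\subsection{Notation}
Fix a maximal torus $T\subset G$ of dimension $l$, with Lie algebra $\t\subset\g$ and Weyl group $W=N(T)/T$. Put $T'=T/Z$. Choose simple roots $\alpha_i$, with coroots $\alpha_i^\vee$, reflections $s_i$, and fundamental coweights $\varpi_i^\vee$. Let $\Alc\subset\t$ be the closed fundamental alcove, $\rho$ the half-sum of positive roots, and $\cox$ the dual Coxeter number. Every element of $G$ is conjugate to $\exp\zeta$ for exactly one $\zeta\in\Alc$. It is \emph{regular}, meaning that its centralizer has the minimal dimension $l$, precisely when $\zeta\in\on{int}\Alc$. In that case the centralizer of $\exp\zeta$ is $T$.

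A dot denotes the basic inner product, for which short coroots have square length $2$. We use it to identify $\t^*$ with $\t$. The weight lattice $P$ and the root lattice $Q$ are dual to the coroot lattice $Q^\vee=\exp_T^{-1}(e)$ and the coweight lattice $P^\vee=\exp_T^{-1}(Z(G))$, respectively. One has $Q^\vee\subset Q$ and $P^\vee\subset P$. Put $\Lambda_Z=\exp_T^{-1}(Z)$. A positive integer $k$ is an \emph{admissible level} if
\[ k\,\Lambda_Z\cdot\Lambda_Z\subset\Z. \]

\subsection{The Coxeter element}
The Coxeter elements of $W$ are the conjugates of $w_*=s_l\cdots s_1$. They include the products of the $s_i$ in any other order \cite[Ch.~V, \S6.1]{Bo}, and in particular $w_*^{-1}$.

\begin{lemma}\label{lem:cox}
The map $1-w_*$ is invertible on $\t$ and takes $P^\vee$ onto $Q^\vee$. Every lift $n\in N(T)$ of $w_*$ is regular.
\end{lemma}
\begin{proof}
The first claim follows from the unitriangular formula
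\[ (1-w_*)\varpi_j^\vee=s_l\cdots s_{j+1}\alpha_j^\vee\in\alpha_j^\vee+\sum_{i>j}\Z\alpha_i^\vee. \]
Thus $w_*$ fixes no nonzero vector, and the roots in any $w_*$-orbit add up to zero. Each orbit therefore contains a positive root that $w_*$ makes negative. Since $w_*$ has length at most $l$, there are at most $l$ orbits. An $\Ad_n$-fixed vector of $\g^\C$ has no component in $\t^\C$, and is determined by its components in one root space from each orbit. So the centralizer of $n$ has dimension at most $l$.
\end{proof}

Define a bilinear form on $\t$ by $\beta(u,v)=\big((1-w_*)^{-1}u\big)\cdot v$. Its transpose is the form defined in the same way by $w_*^{-1}$. Since $(1-w_*)^{-1}+(1-w_*^{-1})^{-1}=1$, we have
\begin{equation}\label{eq:beta}
\beta(u,v)+\beta(v,u)=u\cdot v.
\end{equation}

\subsection{The center and the alcove}
Let $c\in Z(G)$. Translations by $P^\vee$ permute the alcoves, and $W\ltimes Q^\vee$ permutes them simply transitively. Hence there are unique $w_c\in W$ and $u_c\in\exp_T^{-1}(c)$ such that the affine map
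\[ \zeta\mapsto c.\zeta=w_c(\zeta+u_c) \]
preserves $\Alc$. This is the action of the center on conjugacy classes, since $\exp(c.\zeta)$ is conjugate to $c\exp\zeta$. Let $N_c\subset N(T)$ be the coset representing $w_c^{-1}$.

\begin{lemma}\label{lem:coset}
Let $t=\exp\zeta$ with $\zeta\in\on{int}\Alc$. An element $a\in G$ satisfies $ata^{-1}=ct$ if and only if $c.\zeta=\zeta$ and $a\in N_c$. In that case $\Ad_a\zeta=\zeta+u_c$.
\end{lemma}
\begin{proof}
A solution exists only if $ct$ is conjugate to $t$, that is, if $c.\zeta=\zeta$. This says that $w_c^{-1}\zeta=\zeta+u_c$, so all elements of $N_c$ are then solutions. There are no others, because the centralizer of $t$ is $T$.
\end{proof}

\subsection{The fusion ring}
For $\lambda\in P_k=P\cap k\Alc$, put
\[ \zeta_\lambda=\frac{\lambda+\rho}{k+\cox}\in\on{int}\Alc,\qquad t_\lambda=\exp\zeta_\lambda,\qquad c\bullet_k\lambda=w_c(\lambda+ku_c). \]
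As $\rho$ is the only weight in the interior of $\cox\Alc$, we have $w_c(\rho+\cox u_c)=\rho$. Hence $c.\zeta_\lambda=\zeta_{c\bullet_k\lambda}$, and the stabilizer
\[ Z_\lambda=\{c\in Z\mid c\bullet_k\lambda=\lambda\} \]
is also the stabilizer of $\zeta_\lambda$ in $Z$.

The fusion ring $R_k(G)$ is the ring of virtual characters of $G$, restricted to the points $t_\lambda$. The restrictions $\tau_\mu$ of the irreducible characters of highest weight $\mu\in P_k$ form a $\Z$-basis. The $S$-matrix is given by $S_{\lambda,0}>0$ and
\begin{equation}\label{eq:S}
S_{\lambda,0}^2=\frac{\det_{\g/\t}(1-\Ad_{t_\lambda})}{(k+\cox)^l\ \#(P/Q^\vee)},\qquad S_{\lambda,\mu}=S_{\lambda,0}\,\overline{\tau_\mu(t_\lambda)}.
\end{equation}
It is unitary, so the coefficient of $\tau_\mu$ in $\tau\in R_k(G)$ is
\begin{equation}\label{eq:coeff}
\sum_{\lambda\in P_k}S_{\lambda,0}\,S_{\lambda,\mu}\,\tau(t_\lambda).
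\end{equation}
Let $*\lambda$ be the highest weight of the dual representation. Since $t_{*\lambda}$ is conjugate to $t_\lambda^{-1}$,
\begin{equation}\label{eq:dual}
Z_{*\lambda}=Z_\lambda,\qquad S_{*\lambda,\mu}=S_{\lambda,*\mu}.
\end{equation}

\subsection{The phase factors}
\begin{lemma}\label{lem:delta}
Let $k$ be admissible, and let $c_1,c_2\in Z_\lambda$ for some $\lambda\in P_k$. Write $c_i=\exp u_i$ with $u_i\in\Lambda_Z$. Then
\[ \delta(c_1,c_2)=e^{2\pi i k\,\beta(u_1,u_2)} \]
depends neither on the $u_i$ nor on the choice of Coxeter element, and it equals $\pm1$.
\end{lemma}
\begin{proof}
For $c\in Z_\lambda$ we have $ku_c=w_c^{-1}\lambda-\lambda\in Q$. Since $Q^\vee\subset Q$, it follows that $ku_2\in Q$. By Lemma \ref{lem:cox}, changing $u_1$ by an element of $Q^\vee$ changes $k\beta(u_1,u_2)$ by an element of $P^\vee\cdot Q\subset\Z$. By \eqref{eq:beta} and admissibility, interchanging $u_1$ and $u_2$ inverts the exponential. So the choice of $u_2$ is irrelevant as well.

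Conjugating $w_*$ by $w\in W$ amounts to replacing $u_i$ by $w^{-1}u_i$, which is another logarithm of $c_i$. Thus $\delta$ is unchanged. On the other hand, passing to the conjugate $w_*^{-1}$ transposes $\beta$, and so inverts $\delta$. Hence $\delta=\delta^{-1}$.
\end{proof}

\section{Review of quasi-Hamiltonian spaces}
This section states the general results that we use. All of them predate \cite{Me}, and the proof given there rests on them too.

\subsection{Definitions}
Fix a level $k$. Let $\theta^L,\theta^R$ be the Maurer--Cartan forms of $G$, and put $\eta=\frac{k}{12}\,\theta^L\cdot[\theta^L,\theta^L]$. The group of periods of $\eta$ is $k\Z$. A \emph{quasi-Hamiltonian $G$-space} \cite{AMM} is a $G$-manifold $M$ with an invariant 2-form $\omega$ and an equivariant map $\Phi\colon M\to G$, such that
\[ d\omega=-\Phi^*\eta,\qquad \iota(\xi_M)\omega=-\tfrac k2\,\Phi^*(\theta^L+\theta^R)\cdot\xi,\qquad \ker\omega\cap\ker T\Phi=0. \]

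The \emph{double} $D(G')=G'\times G'$ is such a space. The group $G$ acts by conjugation, and $\Phi(a,b)$ is the commutator of any lifts of $a,b$ to $G$. The 2-form is
\[ \omega=\tfrac k2\big(a^*\theta^L\cdot b^*\theta^R+a^*\theta^R\cdot b^*\theta^L+(ab)^*\theta^L\cdot(a^{-1}b^{-1})^*\theta^R\big). \]
With $x=\Ad_a$, $y=\Ad_b$, $\theta_1=a^*\theta^L$ and $\theta_2=b^*\theta^L$, this reads
\begin{equation}\label{eq:omega}
\omega=\tfrac k2\big(\theta_1\cdot y\theta_2+x\theta_1\cdot\theta_2-(y^{-1}\theta_1+\theta_2)\cdot(\theta_1+x^{-1}\theta_2)\big).
\end{equation}
The space $M_{G'}(\Sigma_\gg^1)=(G')^{2\gg}$ is the fusion product of $\gg$ copies of $D(G')$. Its moment map is the map $\Phi$ of the introduction.

\subsection{Prequantization}\label{subsec:preq}
Let $M$ be a compact, connected quasi-Hamiltonian $G$-space with finite fundamental group. A \emph{prequantization} of $M$ is an integral lift of the relative class $[(\omega,\eta)]\in H^3(\Phi,\R)$. It exists if and only if $(\omega,\eta)$ has integer periods on $H_3(\Phi,\Z)$. We need the following facts \cite{AMM,Kr,Me12}.
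\begin{itemize}
\item[(P1)] A neighborhood of $\Phi^{-1}(e)$ is an ordinary Hamiltonian $G$-space, with moment map $\log\Phi$ and a symplectic form that agrees with $\omega$ at the points of $\Phi^{-1}(e)$. A prequantization of $M$ gives a $G$-equivariant prequantum line bundle $L$ on this neighborhood, with an invariant connection.
\item[(P2)] If prequantizations exist, they form a torsor under the group $\Hom(\pi_1(M),\U(1))$ of flat line bundles. This group acts on $L$ by tensor product.
\item[(P3)] Prequantizations of two spaces determine a prequantization of their fusion product, compatibly with the action of flat line bundles.
\end{itemize}
If $g\in G$ fixes $m\in\Phi^{-1}(e)$, let $\psi_m(g)\in\U(1)$ be the scalar by which it acts on $L_m$. The Lie algebra of the stabilizer acts on $L_m$ through the moment map, which vanishes at $m$. Therefore
\begin{equation}\label{eq:kostant}
\psi_m=1\ \text{ on the identity component of the stabilizer of }m.
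\end{equation}
We take parallel transport around the boundary of a 2-chain $C$ in $\Phi^{-1}(e)$ to be $\exp(-2\pi i\int_C\omega)$, which matches the computation in \cite[Section 4.4]{Me}. The opposite sign convention would produce $\delta^{-1}$ in place of $\delta$ below. By Lemma \ref{lem:delta}, this makes no difference.

\subsection{Quantization and localization}
A prequantized space has a \emph{quantization} $\Qu(M)\in R_k(G)$, with the following properties \cite{AMW1,Me12}.
\begin{itemize}
\item[(Q1)] $\Qu$ takes fusion products to products.
\item[(Q2)] The coefficient of $\tau_\mu$ in $\Qu(M)$ is the spin-c index $\Qu(\Phi^{-1}(\mathcal C_\mu)/G)$. For singular quotients, the index is defined by partial desingularization.
\item[(Q3)] For $t=t_\lambda$, the value $\Qu(M)(t)$ is the sum, over the components $F$ of the fixed point set $M^t$, of the contributions
\[ \Qu_F(t)=\chi_F(t)^{1/2}\int_F\frac{\widehat A(F)\,\exp(\hh c_1(\mathcal L_F))}{i^{\on{rank}(\nu_F)/2}\,{\det}_\R^{1/2}(1-A^{-1}e^{R/2\pi})}. \]
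\end{itemize}
The terms in (Q3) are as follows; see \cite[Sections 2.3 and 4]{AMW1} and \cite[Section 5]{Me12}. The pullback $\omega_F$ of $\omega$ is symplectic and orients $F$. The operator $A$ is the action of $t$ on the normal bundle $\nu_F$, and $R$ is the curvature of an invariant connection. The square root of the determinant has positive constant term. The real class $\hh c_1(\mathcal L_F)$ is represented by the pullback of a 2-form $\sigma$ on $M$ with $d\sigma=-\frac{k+\cox}{k}\Phi^*\eta$. Finally, suppose that $F$ contains a point $m\in\Phi^{-1}(e)$. Choose a $t$-invariant complex structure on $T_mM$ compatible with $\omega_m$, and let $e^{i\vartheta_j}$, with $0<\vartheta_j<2\pi$, be the eigenvalues of $A$ on the complex vector space $\nu_m=T_mM/T_mF$. Then
\[ \chi_F(t)^{1/2}=\psi_m(t)\prod_j e^{i\vartheta_j/2}. \]

We will apply this when $H^2(M,\R)=0$, the component $F$ is a torus, and $\nu_F$ is a trivial bundle on which $A$ is constant. Then $\sigma-\frac{k+\cox}{k}\omega$ is closed, hence exact. Moreover $\widehat A(F)=1$, and we can take $R=0$, so that the denominator is $\prod_j2i\sin(\vartheta_j/2)$. For any $m\in F\cap\Phi^{-1}(e)$, we obtain
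\begin{equation}\label{eq:local}
\Qu_F(t)=\frac{\psi_m(t)}{\det_\C(1-A^{-1}|_{\nu_m})}\int_F\exp\Big(\frac{k+\cox}{k}\,\omega_F\Big).
\end{equation}

\section{The double of $G'$}
Throughout this section, $M=D(G')$. Thus $\pi_1(M)=Z\times Z$, $\pi_2(M)=0$ and $H^2(M,\R)=0$. The level set $\Phi^{-1}(e)$ contains the submanifolds
\[ G'\times\{e\},\qquad \{e\}\times G',\qquad D(T')=(\t\oplus\t)/(\Lambda_Z\oplus\Lambda_Z). \]
By \eqref{eq:omega}, the pullback of $\omega$ to the first two is zero. Its pullback to the third is the constant form
\begin{equation}\label{eq:flat}
\omega\big((\xi_1,\xi_2),(\xi_1',\xi_2')\big)=k\,(\xi_1\cdot\xi_2'-\xi_2\cdot\xi_1').
\end{equation}

\subsection{Prequantizations and their labels}
For any prequantization, $L$ is flat along $G'\times\{e\}$ and $\{e\}\times G'$. A path in $G$ from $c\in Z$ to $e$ projects to a loop in $G'$. Let $\phi_1(c)$ and $\phi_2(c)$ be the holonomies of $L$ around this loop in the two copies of $G'$. We call $\phi=(\phi_1,\phi_2)\in\Hom(Z\times Z,\U(1))$ the \emph{label} of the prequantization. The first assertion below is due to Krepski \cite{Kr}.

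\begin{proposition}\label{prop:preq}
The double $D(G')$ is prequantizable if and only if $k$ is admissible. In that case each $\phi$ is the label of exactly one prequantization.
\end{proposition}
\begin{proof}
For a connected manifold with abelian $\pi_1$ and $\pi_2=0$, Hopf's theorem gives a natural isomorphism $H_2(\,\cdot\,,\Z)\cong\wedge^2\pi_1$; see \cite[II.5.2 and V.6.4]{Br}. The inclusion $D(T')\subset M$ is onto on $\pi_1$, hence on $H_2$. Since $\Phi$ is constant on $D(T')$, the 2-cycles of $D(T')$ define relative cycles. By the exact sequence $H_3(G)\to H_3(\Phi)\to H_2(M)$, these generate $H_3(\Phi,\Z)$ together with the image of $H_3(G,\Z)$.

By \eqref{eq:flat}, the periods of $(\omega,\eta)$ are therefore generated by $k$ and the numbers $k\,u\cdot v$ with $u,v\in\Lambda_Z$. This proves the first assertion. The second follows from (P2), because tensoring with a flat line bundle multiplies the label by its holonomy.
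\end{proof}

\subsection{The phase as an area}
From now on $k$ is admissible, and $M$ has the prequantization with label $\phi$. Fix a lift $n\in N(T)$ of $w_*$.

\begin{lemma}\label{lem:phase}
Let $u_1,u_2\in\Lambda_Z$, and put $c_i=\exp u_i$ and $\xi_i=(1-w_*)^{-1}u_i$. Then $n$ fixes the image $m_0\in D(T')$ of $(\xi_1,\xi_2)$, and
\[ \psi_{m_0}(n)=\phi_1(c_1)\,\phi_2(c_2)\,e^{2\pi ik\,\beta(u_1,u_2)}. \]
\end{lemma}
\begin{proof}
Consider the points $X=(\xi_1,\xi_2)$, $Y=(u_1,u_2)$ and $Y'=(0,u_2)$ of $\t\oplus\t$. Then $w_*X=X-Y$, so $n$ fixes $m_0$. Write $\Pi[X_0,\ldots,X_r]$ for parallel transport in $L$ along the image in $D(T')$ of the polygonal path with successive vertices $X_0,\ldots,X_r$.

The element $n$ preserves the connection. By \eqref{eq:kostant}, it acts trivially on the fiber over the $G$-fixed point $(e,e)$. It carries the segment $[0,X]$ to $[0,X-Y]$, which has the same image in $D(T')$ as $[Y,X]$. Hence $\psi_{m_0}(n)\,\Pi[0,X]=\Pi[Y,X]$, that is,
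\[ \psi_{m_0}(n)=\Pi[Y,X,0]. \]
The segments $[Y,Y']$ and $[Y',0]$ project to loops in $G'\times\{e\}$ and $\{e\}\times G'$. By the definition of the label,
\[ \phi_1(c_1)\phi_2(c_2)=\Pi[Y,Y',0]. \]
The first scalar divided by the second is the holonomy around the quadrilateral with vertices $0,Y',Y,X$. By \eqref{eq:flat} and \eqref{eq:beta}, its symplectic area is
\begin{align*}
\hh\omega(Y',Y)+\hh\omega(Y,X)&=\tfrac k2\big(-u_1\cdot u_2+\beta(u_2,u_1)-\beta(u_1,u_2)\big)\\
&=-k\,\beta(u_1,u_2).\qedhere
\end{align*}
\end{proof}

\begin{remark}
In \cite[Section 4.4]{Me}, the prequantization indexed by $\phi$ is characterized by the formula of Lemma \ref{lem:phase}. So our labels agree with the ones used there.
\end{remark}

\subsection{The fixed point contributions}\label{subsec:contrib}
Let $t=t_\lambda$ with $\lambda\in P_k$. The image in $G'$ of $a\in G$ is fixed by $t$ if and only if $ata^{-1}\in Zt$. By Lemma \ref{lem:coset}, the components of $M^t$ are therefore the tori
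\[ F_{c_1,c_2}=(N_{c_1}/Z)\times(N_{c_2}/Z),\qquad c_1,c_2\in Z_\lambda. \]
Let $F=F_{c_1,c_2}$. In the left trivialization, $TF$ and $\nu_F$ are the constant bundles $\t\oplus\t$ and $\g/\t\oplus\g/\t$, and $t$ acts by $\Ad_t$. Thus \eqref{eq:local} applies as soon as $F$ meets $\Phi^{-1}(e)$.

\begin{lemma}\label{lem:point}
There is a point $m\in F\cap\Phi^{-1}(e)$ with
\[ \psi_m(t)=\phi_1(c_1)\,\phi_2(c_2)\,\delta(c_1,c_2). \]
\end{lemma}
\begin{proof}
Choose logarithms $u_i\in\Lambda_Z$ of the $c_i$, and let $\xi_i$ and $m_0$ be as in Lemma \ref{lem:phase}. Then
\[ \exp(\xi_i)\,n\,\exp(-\xi_i)=\exp\big((1-w_*)\xi_i\big)\,n=c_i\,n. \]
Since $n$ is regular, there are $\gamma\in G$ and $\zeta_*\in\on{int}\Alc$ with $\gamma n\gamma^{-1}=\exp\zeta_*$. By Lemma \ref{lem:coset}, applied to $\zeta_*$, the elements $a_i=\gamma\exp(\xi_i)\gamma^{-1}$ lie in $N_{c_i}$. So $m=\gamma.m_0$ lies in $F\cap\Phi^{-1}(e)$.

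By the same lemma, $\Ad_{a_i}$ moves both $\zeta_*$ and $\zeta_\lambda$ by the vector $u_{c_i}$, and hence fixes $\zeta_\lambda-\zeta_*$. The one-parameter group generated by this difference therefore stabilizes $m$. By \eqref{eq:kostant} and equivariance,
\[ \psi_m(t)=\psi_m(\exp\zeta_*)=\psi_{m_0}(n). \]
Now apply Lemma \ref{lem:phase}.
\end{proof}

\begin{lemma}\label{lem:linear}
For $m\in F\cap\Phi^{-1}(e)$, we have
\[ {\det}_\C(1-A^{-1}|_{\nu_m})={\det}_{\g/\t}(1-\Ad_t). \]
Furthermore,
\[ \int_F\exp\Big(\frac{k+\cox}{k}\,\omega_F\Big)=\frac{(k+\cox)^l\ \#(P/Q^\vee)}{\#Z^2}. \]
\end{lemma}
\begin{proof}
By \eqref{eq:omega}, the form $\omega_m$ on $\g\oplus\g$ is $(X,X')\mapsto k\,X\cdot\Omega X'$, where
\[ \Omega=\frac12\begin{pmatrix}y^{-1}-y&p\\-p^*&x-x^{-1}\end{pmatrix},\qquad p=(1+y)+(1-y)x^{-1}. \]
The orthogonal operators $x,y,\Ad_t$ commute, because $\Phi(m)=e$ and $t$ fixes $m$. Choose an orthonormal basis of $\g^\C$ consisting of joint eigenvectors $v$. Then $(\g\oplus\g)^\C$ is the sum of the $\Omega$-invariant planes $E_v=\C v\oplus\C v$. On each of them, $x,y,\Ad_t$ are scalars of modulus one. Since $|p|^2=4+(y-y^{-1})(x-x^{-1})$, we find
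\begin{equation}\label{eq:det}
\det(\Omega|_{E_v})=1.
\end{equation}

The Hermitian operator $i\Omega$ thus has determinant $-1$, hence signature $(1,1)$, on every $E_v$. Its positive spectral subspace is the $i$-eigenspace of the compatible, $t$-invariant complex structure $-\Omega\,|\Omega|^{-1}$. This subspace consists of one line from each $E_v$, so $T_mM\cong\g^\C$ as complex representations of $t$. Therefore $\nu_m\cong(\g/\t)^\C$. As this representation is self-dual, the first formula follows.

The planes on which $t$ acts trivially span $(\t\oplus\t)^\C$. By \eqref{eq:det}, $\Omega$ has determinant $1$ on $T_mF=\t\oplus\t$. The restrictions of $x,y$ to $\t$ are constant along $F$, so $\omega_F$ is constant in the left trivialization. Hence the symplectic volume of $(F,\omega_F/k)$ is the Riemannian volume $\on{vol}(T')^2=\on{vol}(T)^2/\#Z^2$. Finally, $\on{vol}(T)^2=\det(\alpha_i^\vee\cdot\alpha_j^\vee)=\#(P/Q^\vee)$, and $\dim F=2l$.
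\end{proof}

Insert Lemmas \ref{lem:point} and \ref{lem:linear} into \eqref{eq:local}, compare with \eqref{eq:S}, and add over the components. The result is
\begin{equation}\label{eq:double}
\Qu(D(G'))(t_\lambda)=\frac{S_{\lambda,0}^{-2}}{\#Z^2}\sum_{c_1,c_2\in Z_\lambda}\phi_1(c_1)\,\phi_2(c_2)\,\delta(c_1,c_2).
\end{equation}

\section{The moduli spaces of flat $G'$-bundles}

\subsection{The Fuchs--Schweigert formulas}
Given $\phi\in\Hom(Z^{2\gg},\U(1))$, equip the $j$-th factor of the fusion product $M_{G'}(\Sigma_\gg^1)=D(G')^\gg$ with the prequantization labeled by $(\phi_{2j-1},\phi_{2j})$. By (P2) and (P3), every prequantization of $M_{G'}(\Sigma_\gg^1)$ arises in this way from a unique $\phi$.

\begin{theorem}[Meinrenken \cite{Me}]
Let $G$ be compact, simple and simply connected, let $Z$ be a subgroup of its center, and put $G'=G/Z$. Let $k$ be a positive integer with $k\,\Lambda_Z\cdot\Lambda_Z\subset\Z$. Then \eqref{eq:main} holds for every genus $\gg$, every prequantization $\phi\in\Hom(Z^{2\gg},\U(1))$, and every $\mu\in P_k$. The outer sum in \eqref{eq:main} runs over the tuples with a common fixed point in $P_k$.
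\end{theorem}
\begin{proof}
By (Q1) and \eqref{eq:double},
\[ \Qu\big(M_{G'}(\Sigma_\gg^1)\big)(t_\lambda)=\frac{S_{\lambda,0}^{-2\gg}}{\#Z^{2\gg}}\sum_{c_1,\ldots,c_{2\gg}\in Z_\lambda}\ \prod_{i=1}^{2\gg}\phi_i(c_i)\prod_{j=1}^\gg\delta(c_{2j-1},c_{2j}). \]
By (Q2) and \eqref{eq:coeff}, the index of $M_{G'}(\Sigma_\gg^1,\mu)$ is obtained by multiplying this with $S_{\lambda,0}S_{\lambda,\mu}$ and summing over $\lambda$. By \eqref{eq:dual}, substituting $*\lambda$ for $\lambda$ turns $S_{\lambda,\mu}$ into $S_{\lambda,*\mu}$ and changes nothing else. Interchanging the two sums gives \eqref{eq:main}.
\end{proof}

\subsection{The values of the phase factors}
Although the proof does not require them, the values of $\delta$ are easy to list. The function $\delta$ is bimultiplicative on each $Z_\lambda$, and \eqref{eq:beta} gives
\[ \delta(c,c)=(-1)^{k\,u\cdot u}\qquad\text{for } c=\exp u. \]
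This determines $\delta$ whenever $Z_\lambda$ is cyclic.

The only other case is $Z_\lambda=Z(G)$ in type $D_l$ with $l$ even, where $k$ is even. Take the Coxeter element $e_1\mapsto e_2\mapsto\cdots\mapsto e_{l-1}\mapsto-e_1$, $e_l\mapsto-e_l$. Then $(1-w_*)^{-1}e_1=\hh(e_1+\cdots+e_{l-1})$. The generators $c=\exp e_1$ and $c'=\exp\hh(e_1+\cdots+e_l)$ therefore have $\delta(c,c')=(-1)^{k/2}$.

\begin{remark}
In types $C_l$ and $D_{2r}$, some of these values of $\delta(c,c)$ differ from those worked out in \cite[Appendix C]{Me}. The theorem does not depend on that list. In type $C_l$ we obtain $(-1)^{kl/2}$, in agreement with $C_1=A_1$ and $C_2=B_2$.
\end{remark}

\begin{example}
Let $G'=\on{PSO}(8)$, $k=2$, $\gg=1$, $\mu=0$ and $\phi=1$. There are eleven level $2$ weights. Each nontrivial central element fixes three of them, and the whole center fixes one. Nine pairs $(c_1,c_2)$ generate a subgroup of order two and have $\delta=1$. Six pairs generate the center and have $\delta=-1$. The index is $(11+9\cdot3-6)/16=2$.
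\end{example}

\end{document}
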